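\documentclass[twocolumn,prl,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact selection of synchronization domains in arrays of chaotically spiking systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how a chain of identical, bidirectionally coupled units is divided between two periodic forcings applied at its ends. The units obey a spike-level model of homoclinic chaos, with an arbitrary monotone response and erratic spontaneous intervals. Under explicit inequalities we prove that, from every initial state, the faster signal almost surely takes exactly the sites within its own penetration depth and the slower one takes the rest. The mean frequency jumps on a single bond, which carries all phase slips. We obtain the locking profile of the domain wall, a size-independent bound on its width, a condition for temporal alternation, and a subharmonic state for frequency ratios above two.
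\end{abstract}

\pacs{05.45.Xt, 05.45.-a}

\maketitle

A weak periodic signal can impose its rhythm on a chaotic oscillator \cite{reviews}. Systems with homoclinic chaos are especially responsive, since between two large spikes they linger for an erratic time near a saddle focus, from which a small stimulus releases them \cite{Allaria}. In an array, the spike of one unit provides this stimulus to its neighbors \cite{Leyva04,propensity,Ciszak}.

Leyva, Allaria, Boccaletti and Arecchi \cite{source} simulated a chain of homoclinic lasers whose ends were forced at frequencies $\omega_1<\omega_2$. They found three outcomes, depending on how far each signal penetrates when acting alone. The faster signal may take the whole chain, two permanent domains may form, or the two rhythms may alternate in time.

In this Letter we turn this numerical scenario into theorems for a class of spiking chains of arbitrary length. The solution gives the exact position of the frequency jump and a formula for the wall, and it shows two ways in which coexistence fails. The class is defined by rules for the spikes. We do not derive these rules from the laser equations of Ref.~\cite{source}, so for those equations our results are predictions.

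Several ingredients are familiar from excitable media. The fastest source normally takes over the medium \cite{fastest}, as seen again in recent simulations of spiking networks \cite{Meessen}. Different frequencies can coexist if the medium is heterogeneous \cite{EK,Xie}. Fast wave trains can break at a distance from their source \cite{block}, and damped pulses have been observed in cardiac tissue \cite{Sidorov}. The beat sequences produced by two pacemakers and a refractory time are the subject of the theory of parasystole \cite{Glass}, which has been extended to include conduction time \cite{Diagne}. Two oscillators joined by an excitable chain were studied in Ref.~\cite{Orr}. We know of no earlier proof that two frequency domains form in a homogeneous spiking chain, or of where their boundary lies. The difficulty is that each wave, including one that dies, changes the medium seen by the following waves from both ends.

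We consider sites $j=0,\dots,L$, with $N=L+1\ge3$. Each spike has a height $u\in(0,1]$, which measures its efficacy on the neighbors. The \emph{age} $a$ of a site is the time since its last spike. The rules are as follows.

(i) A spike of height $u$ sends a pulse to both neighbors, which arrives after a delay $\delta>0$. A site of age $a$ answers at once with a spike of height $F(u,a)$ if this is positive, and is unaffected otherwise. The function $F$ takes values in $[0,1]$, is nondecreasing in both arguments, and satisfies $F(0,a)=0$.

(ii) There is a refractory time $R>2\delta$ such that $F(u,a)=0$ for $a<R$.

(iii) After each spike the site acquires a waiting time $\xi\ge S$, where $S>R$. If its age reaches $\xi$, it fires a spontaneous spike of height $1$. Given the past, the probability that $\xi>t$ is at least some $q(t)>0$, for every $t$.

A forced end site, or \emph{driver}, fires spikes of height $1$ with a period $T\ge R$ and ignores its neighbor. The other sites are called free. Coinciding causes produce one spike, of the largest height.

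A fixed insensitive time and a fixed lag between neighbors were reported for homoclinic lasers in Ref.~\cite{Leyva04}. Rule (iii) expresses that a return close to the stable manifold of the saddle gives an arbitrarily long wait, and it allows correlated intervals. The graded response $F$ is our modeling hypothesis. Apart from it, the chain has no mechanism for a finite penetration depth.

Since $2\delta<R$, a site cannot be fired by the echo of its own spike. A causal sequence of spikes therefore runs in one direction, and we call it a \emph{ray}. A ray \emph{reaches} the sites that it fires. If two opposite rays fire a site simultaneously, both end there.

We first consider a driver of period $T<S$ at site $0$. Its $k$th ray $A_k$ is due at site $j$ at the time $s_j^k=kT+j\delta$. Define the penetration depth by
\begin{equation}
\begin{gathered}
h_0=1,\qquad h_{j+1}=F(h_j,T),\\
N_p(T)=\sup\{j:h_j>0\}.
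\end{gathered}
\label{depth}
\end{equation}
It is nondecreasing in $T$. Two properties hold whatever else happens in the chain.

(P1) \emph{If $A_k$ fails to reach a free site $j\le N_p$, some site $1\le i\le j$ has fired in the open interval $(s_i^{k-1},s_i^k)$.} Otherwise the ray would meet ages of at least $T$, and by monotonicity its heights would be at least $h_i>0$.

(P2) \emph{Two consecutive rays never both reach site $N_p+1$.} If $A_k$ does, then $A_{k+1}$ meets ages of at most $T$, and its heights are at most $h_i$.

Call a set of spike times $t_j$, one per site, an \emph{unbroken line} if $|t_{j+1}-t_j|\le\delta$. Let site $L$ be free and $N_p\ge L$. Start from an unbroken line $t_j^0$, with $t_0^0=0$ and no other pulses in flight. The subsequent spikes obey a recursion of the standard min-plus type \cite{maxplus},
\begin{equation}
t_j^k=\min_i\{t_i^{k-1}+\xi_i^k+|i-j|\delta\},\qquad \xi_0^k=T .
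\label{minplus}
\end{equation}
Indeed, the right side is again an unbroken line and is at least $t_j^{k-1}+T$. Its rays start with height $1$ and meet ages of at least $T$, so they stop only at sites that have just fired. All remaining pulses meet ages of at most $2\delta$. Induction on $k$ gives
\[
\min\{kT+j\delta,\ t_j^0+kS\}\le t_j^k\le kT+j\delta .
\]
The chain is thus locked for $k\ge2L\delta/(S-T)$, whatever the waiting times. For $N_p<L$, complete transmission is forbidden by (P2).

The depth has a universal divergence if the map (\ref{depth}) has a fold at $(u_c,T_c)$, with $0<u_c<1$. Suppose that near this point, for $T\le T_c$,
\[
u-F(u,T)=[\alpha(T_c-T)+\beta(u-u_c)^2][1+o(1)]
\]
with $\alpha,\beta>0$. Suppose also that outside each neighborhood of $u_c$ one has $F(u,T_c)\le[u-c]_+$ for some $c>0$, where $[x]_+=\max(x,0)$. Then $h_j\ge u_c$ for $T\ge T_c$, so the depth is infinite, while
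\begin{equation}
N_p(T)\sim\frac{\pi}{\sqrt{\alpha\beta(T_c-T)}},\qquad T\uparrow T_c .
\label{fold}
\end{equation}
This is the bottleneck law of Pomeau and Manneville \cite{PM}, acting in space. To verify it, put $x=u-u_c$ and $\mu=\alpha(T_c-T)$. The number of steps outside a small neighborhood of $u_c$ is bounded. Inside it, one step changes $\mu+\beta x^2$ by a relative amount $O(|x|+\mu)$, and so lowers $\int dx/(\mu+\beta x^2)$ by $1+o(1)$. The integral across the neighborhood is asymptotic to $\pi/\sqrt{\beta\mu}$, which gives Eq.~(\ref{fold}). The shortest transmitted period therefore lies below $T_c$ by an amount asymptotic to $\pi^2/(\alpha\beta N^2)$.

An example is $F=[G(a)-1/(4u)]_+$, where $G$ vanishes for $a<R$ and rises smoothly to at most $5/4$. Here $G(T_c)=1$, $\alpha=G'(T_c)$ and $\beta=2$. The fold is not assumed in what follows.

We can now address the competition. Site $0$ is forced with period $T_2=2\pi/\omega_2$ and site $L$ with period $T_1=2\pi/\omega_1>T_2$. Put
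\[
P=N_p(T_2),\quad Q=N_p(T_1),\quad n=\min(P,L-1),
\]
and assume $P\ge1$. The fast rays are $A_k$. The slow ray $B_m$ is due at site $j$ at the time $b_m-j\delta$, with $b_{m+1}=b_m+T_1$. Define
\begin{equation}
w_j=\begin{cases}
[T_2-R-2\delta(n-j)]_+, & j\le n,\\
[T_1-R-2\delta(j-n-1)]_+, & j>n .
\end{cases}
\label{width}
\end{equation}
The \emph{windows} of site $j$ are the intervals $[\sigma-w_j,\sigma]$. Here $\sigma$ runs over the due times of the fast rays if $j\le n$, and of the slow rays if $j>n$.

\emph{Theorem 1. Assume one of the following.}

(a) $P\ge L-1$ \emph{and} $T_1<S$.

(b) $P<L-1\le P+Q$, $T_1<2T_2$ \emph{and} $2T_1-R<S$.

\noindent\emph{From any initial state, with probability one, there is a time after which no spontaneous spike occurs and every free site fires in each of its windows and never outside them.}

We prove this first for the \emph{quiet} chain, in which spontaneous spikes are suppressed. After a time $L\delta$, each of its spikes belongs to a ray of one of the drivers.

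The main step will be applied from both ends, so we state it for a driver of period $T$ at site $0$ and free sites $1,\dots,n$ with $n\le N_p(T)$. Label an opposing ray by $b$ if it is due at site $j$ at the time $b-j\delta$. Assume only that the labels of the opposing rays that reach $n$ differ by at least some $T'>T$. The \emph{lead} of $b$ over $A_k$ at site $j$ is
\[
\ell_k(b,j)=kT+2j\delta-b .
\]
We say that $b$ \emph{intercepts} $A_k$ at $i\le n$ if it reaches $i$ and $0<\ell_k(b,i)<T$. We claim that, for large $k$, every ray that intercepts $A_k$ satisfies
\begin{equation}
\ell_k(b,n)\le T-R .
\label{lead}
\end{equation}

Suppose that $b$ intercepts $A_k$ at $i$ and violates this bound. Let $j$ be the last site of $[i,n]$ at which its lead is below $T$. The lead grows by $2\delta<R$ per site, so
\[
T-R<\ell_k(b,j)<T .
\]
Thus $b$ fires $j$ after $s_j^{k-1}$, but less than $R$ after it, and $A_{k-1}$ cannot have reached $j$. By (P1), some ray $b'$ intercepts $A_{k-1}$ at a site $i'\le j$. Now
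\[
b'<(k-1)T+2i'\delta\le(k-1)T+2j\delta<b .
\]
Hence $b'\le b-T'$, and
\begin{equation}
\ell_{k-1}(b',n)\ge\ell_k(b,n)+T'-T .
\label{descent}
\end{equation}
A violation therefore requires a larger violation one period earlier. Every intercepting ray has a lead below $T+2n\delta$ at site $n$, so this step can be repeated at most
\begin{equation}
K=\frac{R+2n\delta}{T'-T}
\label{K}
\end{equation}
times. This proves Eq.~(\ref{lead}).

A spike at $j\le n$ that is not at a due time belongs to an intercepting ray. By Eq.~(\ref{lead}) it precedes a due time by at most $T-R-2\delta(n-j)$, so it lies in a window. No window is empty, because either $A_k$ reaches $j$, or it is intercepted at some $i\le j$ by a ray that has fired $j$ inside that window.

Taking $T=T_2$ and $T'=T_1$ gives the windows for $j\le n$. In case (b) we repeat the argument from the other end, on the sites $P+1,\dots,L-1$, which lie within the depth $Q$. By (P2), the fast rays that reach $P+1$ are at least $2T_2$ apart. We may therefore take $T=T_1$ and $T'=2T_2$, which gives the remaining windows. This is the reason for coexistence: beyond its own depth, the fast driver is the slower competitor.

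Next we show that the ages stay below $S$. In case (b) the windows bound them by $2T_1-R$. In case (a) they are at most $T_1$, by the following property applied to both drivers.

(P3) \emph{In the quiet chain, a site within the depth of a driver, once fired by one of its rays, fires again within one period of that driver.} Suppose that $A_k$ reaches $j$ and $A_{k+1}$ does not. By (P1), an opposing ray fires some $i\le j$ with a lag in $(0,T)$ behind $A_k$. From $i$ to $j$ this lag decreases by $2\delta<R$ per site. It cannot enter $(0,R)$, since both rays fire these sites. It therefore still lies in $(0,T)$ at $j$.

There is thus a time $\tau$, independent of the initial state, after which the quiet chain obeys the theorem and has all ages below $S$. If the true chain has no spontaneous spike during an interval of length $\tau$, it follows the quiet chain forever. In an interval of length $L\tau$, at most $M=(L-1)(1+L\tau/R)$ waiting times are drawn. With conditional probability at least $q(L\tau)^M$, they all exceed $L\tau$. Then only the $L-1$ waiting times already running can expire, and one of the $L$ subintervals of length $\tau$ contains no spontaneous spike. This chance recurs in each successive interval, so such a pause occurs with probability one. The proof is complete.

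The last step gives no useful bound on the transient. A much stronger statement holds if $Q\ge L$ and the fast driver is switched on after the slow one has locked the chain. There is then a first fast ray. In the quiet chain the descent (\ref{descent}) would produce ever earlier fast rays, so the windows at $j>n$ hold from the start. Property (P3) bounds the ages at $j\le n$. Hence no spontaneous spike ever occurs, for \emph{any} sequence of waiting times $\xi\ge S$. By Eq.~(\ref{K}), the fast domain forms after $(R+2n\delta)/(T_1-T_2)+O(1)$ fast rays. In case (b) this number does not depend on $N$.

Case (a) is the winner-takes-all state of Ref.~\cite{source}, and case (b) is spatial coexistence. Every site with $w_j=0$ is strictly periodic. The other sites form a wall of at most
\begin{equation}
\left\lceil\frac{T_2-R}{2\delta}\right\rceil+\left\lceil\frac{T_1-R}{2\delta}\right\rceil
\end{equation}
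sites, whatever the chain length. The second term is absent in case (a).

If $T_2<2R$ in case (a), or $T_1<2R$ in case (b), every window is shorter than $R$ and holds exactly one spike. The mean frequency of site $j$ is then
\begin{equation}
\Omega_j=\begin{cases}\omega_2, & j\le n,\\ \omega_1, & j>n,\end{cases}
\label{step}
\end{equation}
also inside the wall. The position of the step does not depend on $\omega_1$, on the relative phase of the drivers, or on the initial state. For two neighbors on the same side of the step, the $k$th window of either ends at least $R-\delta$ before the next window of the other begins. Their phases, interpolated linearly between spikes, therefore differ by less than $2\pi$. All phase slips occur on the bond $(n,n+1)$, at the net rate $(\omega_2-\omega_1)/2\pi$ imposed by the two ends.

Neither $P+Q\ge L-1$ nor $T_1<2T_2$ can be dropped from (b). If $P+Q<L-1$, then by (P2) the sites $P<j<L-Q$ are never reached by two consecutive rays of either driver.

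If instead $T_1>2T_2$, a further state appears. Keep $2T_1-R<S$, and suppose that the iterates of $F(\cdot,2T_2)$ starting from $h_P$ stay positive. The fast driver alone then sustains a pattern in which even rays cross the chain and odd rays stop at $P$. Switch on the slow driver in this pattern. Regard site $P+1$ as a driver of period $2T_2$, and apply Eq.~(\ref{lead}) to the sites $P+2,\dots,L-1$ with $T'=T_1$. The bound holds from the start, since there is a first slow ray. If $2\delta(L-P-3)\ge2T_2-R$, site $P+2$ fires only at its due times. Its pulses then find $P+1$ refractory, so $P+1$ does keep the period $2T_2$. All ages are at most $4T_2-R<S$. The two permanent domains now have the frequencies $\omega_2$ and $\omega_2/2$, and the slow signal is confined to a boundary layer even if $Q=\infty$.

We turn to the interior of the wall. Although Eq.~(\ref{step}) is a sharp step, a site of the wall can spend long stretches with interspike intervals equal to $T_1$ and others with intervals equal to $T_2$. We say that it is then locked to $\omega_1$ or to $\omega_2$. Introduce the heights of the undisturbed slow train and the age that it needs in order to enter site $j$,
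\[
\begin{gathered}
g_L=1,\qquad g_j=F(g_{j+1},T_1),\\
\rho_j=\inf\{a:F(g_{j+1},a)>0\},
\end{gathered}
\]
with $\inf\emptyset=\infty$. For $1\le j\le n$ put
\begin{equation}
f_j=\frac1{T_2}\min_{j\le i\le n}\,[T_2-\rho_i-2\delta(i-j)]_+ .
\label{profile}
\end{equation}

\emph{Theorem 2. In the setting of Theorem 1, let $\eta=T_1-T_2$ satisfy $T_2+2\delta+2\eta<2R$. Exclude the countably many relative phases for which a fast and a slow ray are due at a site simultaneously. Then a site $1\le j\le n$ is locked to $\omega_1$ for a fraction of time between $f_j-(n-j+2)\eta/T_2$ and $f_j$. It is locked to $\omega_2$ for the rest of the time, up to a fraction $2\eta/T_2$. A site $j>n$ is locked to $\omega_1$ up to a fraction $2\eta/T_2$.}

The hypothesis implies that $2\delta+2\eta<R$ and that each window holds one spike. Let $\lambda_m\in(0,T_2)$ be the lead of $B_m$ at site $n$ over the next fast ray due there. It decreases by $\eta$ at each step, modulo $T_2$. We call the run between two wraps a \emph{sweep}. On average a sweep contains $T_2/\eta$ slow rays and lasts one beat period $2\pi/(\omega_2-\omega_1)$.

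In case (b) we first examine site $n+1$. If $B_m$ does not reach it, some $A_k$ fires it a time $0<D\le T_1-R$ before $B_m$ is due. Suppose that $D>\eta$. The leads of $B_{m-1}$ and $B_{m-2}$ over $A_{k-1}$ at site $n$ are
\[
\eta-D-2\delta<0,\qquad T_2+2\eta-D-2\delta>T_2-R .
\]
By Eq.~(\ref{lead}), no slow ray intercepts $A_{k-1}$. So $A_{k-1}$ reaches $n$, and $A_k$ has height at most $h_n$ there. At site $n+1$, the only fast ray that can be due in the window of $B_{m-1}$ is $A_{k-1}$, and (P2) excludes it. That window is therefore filled by $B_{m-1}$. Then $A_k$ meets the age $T_1-D<T_2$ and cannot fire $n+1$, a contradiction.

Hence $D\le\eta$, and $\lambda_m=T_2-2\delta-D$ lies in a half-open interval of length $\eta$. At most one slow ray per sweep fails to reach $n+1$. It affects two intervals of total length $2T_1$, which proves the assertion for $j>n$. Such a ray has $\lambda_m>T_2-R+\eta$. Thus any ray with $\lambda_m\le T_2-R$ reaches $n+1$, as does its predecessor, and it has height exactly $g_{n+1}$ there. In case (a) this is immediate, since $n+1=L$.

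By Eq.~(\ref{lead}), only these rays can reach $n$. They can reach $j\le n$ only if their lead there,
\[
x_m=\lambda_m-2\delta(n-j),
\]
is positive. At a site $i\in[j,n]$, such a ray meets the age $T_1$ if $B_{m-1}$ reached $i$. Otherwise the previous window was filled by a fast ray, and the age is
\[
a_i=T_2-x_m-2\delta(i-j)<T_2 .
\]
Its heights are therefore at most $g_i$. The first ray of a sweep to reach $i$ needs $a_i\ge\rho_i$, and $a_i$ increases along the sweep. So $B_m$ reaches $j$ only if $0<x_m\le T_2f_j$.

Conversely, let $0<x_m<T_2f_j$. Then $\lambda_m<T_2-R$, and $\rho_i<a_i<T_1$ on $[j,n]$, so these $g_i$ are positive. The ray retraces, with heights $g_i$, the sites of $[j,n]$ that $B_{m-1}$ reached. If they do not include $j$, it fires at least one more. All such rays of a sweep, except at most the first $n-j$, therefore reach $j$.

The rays of a sweep that reach $j$ are thus consecutive, and their number lies between $T_2f_j/\eta-(n-j+1)$ and $T_2f_j/\eta+1$. Each one after the first closes an interval $T_1$. The last has a lead below $\eta$, so the two intervals that begin and end the run are shorter than $T_1$. All other intervals equal $T_2$. Division by the mean duration $T_1T_2/\eta$ of a sweep completes the proof.

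When $Q=\infty$ and $N\to\infty$ at fixed $P$, the thresholds $\rho_j$ in the wall tend monotonically to a common value $\rho$. Equation~(\ref{profile}) then becomes a linear ramp,
\begin{equation}
f_j=\frac{[T_2-\rho-2\delta(P-j)]_+}{T_2}.
\end{equation}

Theorem 2 also covers the case in which neither signal can cross the chain alone but their ranges overlap. Since $f_j>0$ requires $g_j>0$, it can hold only in the overlap $L-Q\le j\le P$. A site with $T_2f_j>(n-j+2)\eta$ changes from one rhythm to the other and back once per beat. Moreover, a slow ray with $\lambda_m<\min(2\delta,T_2f_n)$ reaches $n$ while the corresponding fast ray reaches $n-1$, and together they form an unbroken line. Each beat therefore contains at least
\[
\min(2\delta,T_2f_n)/\eta-1
\]
consecutive unbroken lines from end to end. This gives a mechanism for the temporary global synchronization that Ref.~\cite{source} found for two close frequencies. Here the alternation follows the beat, whereas its durations were irregular in the laser simulations.

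Finally, we let the chaotic state of a unit affect its response as well. Each delay may now take any value in $[\delta-\Delta,\delta+\Delta]$, with $\Delta<\delta$. Each response may take any value between two functions $F_-\le F_+$ that obey (i) and (ii). These values may depend in any way on the site, the history or noise. Put $\gamma=L\Delta$. Let $P_-$ and $Q_-$ be the depths of $F_-$ at the periods $T_2-4\gamma$ and $T_1-4\gamma$, and let $P_+$ be the depth of $F_+$ at $T_2+2\gamma$.

\emph{Theorem 3. Assume that $P_-\ge1$ and}
\[
\begin{gathered}
P_+<L-1\le P_-+Q_-,\\
2\delta+4\gamma<R,\qquad T_1+6\gamma<2R,\\
S>2T_1+2\delta(P_+-P_-)+4\gamma .
\end{gathered}
\]
\emph{Then, from any initial state and with probability one, spontaneous spikes cease, $\Omega_j=\omega_2$ for $j\le P_-$, and $\Omega_j=\omega_1$ for $j>P_+$.}

Echoes are still impossible, and in the quiet chain every ray stays within $\gamma$ of its due times. Hence (P2) holds with $P_+$. Also $T_1<2R\le2T_2$. A ray that fails within the depth $P_-$ or $Q_-$ of its driver has met an age below $T-4\gamma$. Only an opposing ray can leave such an age, and its lead, computed from due times, lies in $[-2\gamma,T-2\gamma)$. We use this interval in the definition of interception.

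Suppose that an intercepting ray has $\ell_k(b,n)>T-R+2\gamma$, with $n=P_-$. Since $2\delta<R-4\gamma$, it fires some $j\le n$ with a lead in $(T-R+2\gamma,T-2\gamma)$. As before, $A_{k-1}$ has not reached $j$. It is intercepted by a ray with
\[
b'\le(k-1)T+2j\delta+2\gamma<b .
\]
The labels are fixed by the drivers, so Eq.~(\ref{descent}) holds with no error term. The bound (\ref{lead}) follows with $T-R+2\gamma$ on the right, and likewise from the slow end for the sites $j>P_+$. The windows can be taken as $[\sigma-T+R-3\gamma,\sigma+3\gamma]$. They are shorter than $R$ and hold one spike each, which gives the stated frequencies and keeps the ages at these sites below $S$.

A site $P_-<j\le P_+$ lies within the depth $Q_-$. Each slow ray either reaches it, or is intercepted by a fast ray that has passed $j$. The lead of that fast ray at $j$ lies between $-2\gamma$ and $T_1+2\delta(P_+-P_-)$, by the bound just proved if the interception is beyond $P_+$, and by definition otherwise. The ages at $j$ are therefore at most $2T_1+2\delta(P_+-P_-)+4\gamma<S$. The passage from the quiet chain to the true one is the same as in Theorem 1, and the proof is complete. In particular, the exact step survives whenever $P_-=P_+$. The admissible fluctuation of the response does not shrink with $N$, while that of the delay is of order $1/N$.

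In summary, we have proved how two periodic signals share a chain of erratically spiking units, under the stated conditions and for any monotone response. The scalar map (\ref{depth}), which involves one signal at a time, fixes the boundary between the domains and the locking profile of the wall. The jump of the mean frequency on one bond, the linear ramp, and the subharmonic domain for $\omega_1<\omega_2/2$ can all be tested in arrays of homoclinic lasers.

\end{document}
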